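\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tB}{\widetilde{B}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}[definition]{Assumption}

\title{\Large\textbf{A sharp criterion for the stability in moments of additive singular SDEs driven by fractional Brownian motion}}
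\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider SDEs with additive fractional noise of Hurst parameter $H\in(0,1)$, whose drift is the sum of a dissipative Lipschitz field and a distribution of regularity $\gamma>1-1/(2H)$. Dareiotis, Haress and L\^e proved that the moments of the difference of two solutions decay exponentially when the singular part is small. We replace smallness by a necessary and sufficient condition. For $H\le1/2$, the condition is that the top Lyapunov exponent is negative. For $H>1/2$ this only gives the rate $\exp(-ct^{2-2H})$, which cannot be improved in general. Exponential decay then holds if and only if the exponent is negative for every drift obtained from the given one by translating, adding a constant force and passing to a limit. The criterion always holds in dimension one, and it can fail in every higher dimension.
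\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H10, 60G22, 60H50, 37H15.

\tableofcontents

\section{Introduction}
Let $B$ be a fractional Brownian motion (fBm) in $\R^d$ with Hurst parameter $H\in(0,1)$, and let $X^x$ solve
\begin{equation}\label{eq:sde}
dX_t=F(X_t)\,dt+b(X_t)\,dt+dB_t,\qquad X_0=x.
\end{equation}
Here $F$ is Lipschitz and dissipative at large distances, and $b$ lies in the Besov--H\"older space $\cC^\gamma$ with $\gamma>1-1/(2H)$. Dareiotis, Haress and L\^e \cite{DHL} showed that \eqref{eq:sde} is well posed and has an invariant measure. When $\langle F(x)-F(y),x-y\rangle\le-\kappa_1|x-y|^2$ for all $x,y$, they also proved
\begin{equation}\label{eq:DHL}
\|X^x_t-X^y_t\|_{L_m}\le C|x-y|\exp\big((-\kappa_1+\mathbf M\|b\|_{\cC^\gamma})t\big).
\end{equation}
So the moments of $X^x_t-X^y_t$ decay exponentially if $b$ is small.

This paper determines exactly when exponential decay takes place. Write $f=F+b$, and let $\lambda(g)$ be the top Lyapunov exponent of the equation with drift $g$. The following statement condenses Theorems \ref{thm:criterion}--\ref{thm:examples}.

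\begin{theorem*}
Let $\gamma>1-1/(2H)$, and let $b\in\cC^\gamma$ be of any size.

\textbf{(I)} If $H\le1/2$, the moments of the difference of two solutions decay exponentially if and only if $\lambda(f)<0$.

\textbf{(II)} If $H>1/2$, they decay exponentially if and only if $\lambda(g)<0$ for every limit $g$ of drifts $f(z+\cdot)+v$ with $z,v\in\R^d$. The condition $\lambda(f)<0$ alone gives the rate $\exp(-ct^{2-2H})$. The power $2-2H$ is exact as soon as $\lambda(f+v)>0$ for one $v$.

\textbf{(III)} If $d=1$, the decay is always exponential. If $d\ge2$ and $F(x)=-x$, there are smooth bounded $b$ with $\lambda(f)>0$, and others with $\lambda(f)<0<\lambda(f+v)$ for some $v$.
\end{theorem*}

The change at $H=1/2$ comes from long memory. The fBm imitates a constant force on $[0,t]$ at a cost $\exp(-Ct^{2-2H})$ in probability. For $H>1/2$ this cost is subexponential, so the moments are sensitive to every instability that a constant force can trigger.

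For regular drifts, the ergodic theory of \eqref{eq:sde} was initiated by Hairer \cite{Hairer}. Rates for solutions driven by the same noise were obtained by Panloup and Richard \cite{PR} for semi-contractive drifts, and by Li and Sieber \cite{LS} when the repulsive part of the drift is weak. For singular drifts of any size and $H<1/2$, M\k{a}dry and Mayorcas \cite{MM} proved uniqueness of the invariant measure. By part (III), uniqueness does not imply decay of moments. The recent paper \cite{DHL2} treats superlinear dissipation on finite time intervals.

For Brownian noise, the link between negative exponents and synchronisation was developed by Baxendale \cite{Bax} and by Flandoli, Gess and Scheutzow \cite{FGS}, among others; see \cite{APR} for scalar diffusions with irregular drift. For the fBm, synchronisation in dimension one is proved without a rate in \cite{FGS2}. The closest results in higher dimension are those of Blessing Neam\c{t}u and Ghani Varzaneh \cite{BG1,BG2}. For regular drifts and large noise, they prove that the exponent is negative and that a weak form of synchronisation holds. They leave open how the speed of convergence depends on $H$.

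\paragraph{Overview of proofs.}
We measure the contraction of the flow $\ph_t:x\mapsto X^x_t$ by a weighted Lipschitz constant $\Lambda(\ph_t)$, which is submultiplicative. A negative exponent makes a small ball contract with positive probability. As in \cite{FGS}, we then drive a large ball into the small one. No extra hypothesis is needed for this: a fast oscillation of the noise replaces $f$ by a spatial average, and this average is a contraction. This is the principle of vibrational control \cite{Mee}. We deduce that $\EE\log\Lambda(\ph_N)<0$ for some $N$.

To pass to moments, we cut time into blocks of length $N$. On each block the remote past of the noise acts as a perturbation. It is small on most blocks, outside an event of probability $\exp(-ct^{1\wedge(2-2H)})$. It is close to \emph{some constant force} on most blocks, outside an event of probability $\exp(-ct)$. These two facts give the upper bounds.

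The main difficulty is necessity in (II), because the constants in the decay estimate for $f+v$ are not uniform in $v$. We show that a nonnegative exponent at $g$ obstructs decay at a given exponential rate for all drifts near $g$. Following an idea of Feng and Shmerkin \cite{FS} for matrix products, we extract from Oseledets' theorem a set of trajectories whose Jacobians preserve a cone. We then join such trajectories at a cost per block that does not depend on the block length, using Girsanov's theorem and reverse hypercontractivity.

\paragraph{Organisation of the paper.}
Section \ref{sec:notation} fixes the setting. Section \ref{sec:flow} contains the finite-time estimates on the flow. The main results are stated and proved in Section \ref{sec:main}. Appendix \ref{app} collects the tools from Young integration, ergodic theory and Gaussian analysis.

\section{Notation, definitions and assumptions}\label{sec:notation}
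Let $(\Omega,\cF,\PP)$ be the canonical space of a two-sided Wiener process $W$ in $\R^d$, with shifts $\theta_t$. Let $\cF_t$ be generated by the increments of $W$ before time $t$, and write $\EE^t=\EE[\,\cdot\,|\cF_t]$. We set
\[
B_t=\alpha_H\int_\R\big((t-u)_+^{H-\frac12}-(-u)_+^{H-\frac12}\big)dW_u,\qquad \tB_t=\alpha_H\int_0^t(t-u)^{H-\frac12}dW_u\quad(t\ge0),
\]
where $\alpha_H$ is chosen so that $B_1$ has covariance $I$. On $[0,\infty)$, the path $B-\tB$ is $\cF_0$-measurable. For $0\le s<t$, the variable $\tB_t-\EE^s\tB_t$ is independent of $\cF_s$ and has law $\mathcal N(0,c_H(t-s)^{2H}I)$, with $0<c_H\le1$.

We write $\BB_r(z)$ for closed balls, $\BB_r=\BB_r(0)$, and $[\,\cdot\,]_\eta$ for the $\eta$-H\"older seminorm in time. The constants $c,C>0$ may change between lines. Let $P_\tau$ be convolution with $\mathcal N(0,\tau I)$. For $\beta<0$ we put
\[
\|u\|_\beta=\sup_{0<\tau\le1}\tau^{-\beta/2}\|P_\tau u\|_\infty,\qquad\text{so that}\quad\|\nabla P_\tau u\|_\infty\le C\tau^{(\beta-1)/2}\|u\|_\beta\quad(\tau\le1).
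\]
For $\gamma<0$, this norm defines $\cC^\gamma$. For $\gamma=0$ and $\gamma\in(0,1)$, the space $\cC^\gamma$ consists of the bounded measurable and the bounded $\gamma$-H\"older functions, respectively. The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $\gamma\in(1-1/(2H),1)$ and $b\in\cC^\gamma$. The field $F$ is Lipschitz, and for some $\kappa_1>0$ and $\kappa_2\ge0$,
\[
\langle F(x)-F(y),x-y\rangle\le-\kappa_1|x-y|^2+\kappa_2\qquad(x,y\in\R^d).
\]
\end{assumption}

\paragraph{A class of drifts.}
Put $\beta=\gamma-1\in(-1/(2H),0)$. Given $K,\kappa>0$ and $\sigma_0\ge2$, let $\cD$ be the set of $\R^d$-valued tempered distributions $g$ such that $\bar g:=P_{\sigma_0}g$ and $g$ satisfy
\[
\|\nabla g\|_\beta\le K,\qquad\langle\nabla\bar g(x)\e,\e\rangle\le-\kappa\quad\text{for all $x$ and all unit vectors $\e$}.
\]
We can fix $K,\kappa,\sigma_0$ so that $\cD$ contains $f=F+b$ and every $F+P_\sigma b$. The first condition is clear. For the second, compare $\nabla P_\tau F$ with a difference quotient of step $s$. Since $\|\nabla^2P_\tau F\|_\infty+\|\nabla P_\tau P_\sigma b\|_\infty\le C\tau^{-1/2}$ for $\tau\ge2$, we obtain
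\[
\langle\nabla P_\tau(F+P_\sigma b)\e,\e\rangle\le-\kappa_1+\kappa_2s^{-2}+C(1+s)\tau^{-1/2}.
\]
This is at most $-\kappa_1/2$ if first $s$ and then $\tau$ are large.

The class $\cD$ is stable under $P_\sigma$ and under $g\mapsto g(z+\cdot)+v$. We call \emph{smooth} the drifts $P_\sigma g$ with $g\in\cD$ and $\sigma>0$. Fix $\beta'\in(-1/(2H),\beta)$ with $\beta-\beta'\le1$. The gradient bounds and interpolation give
\begin{equation}\label{eq:moll}
\|g-P_\sigma g\|_\beta\le C\sigma^{1/2},\qquad\|\nabla g-P_\sigma\nabla g\|_{\beta'}\le C\sigma^{(\beta-\beta')/2}\qquad(g\in\cD,\ \sigma>0).
\end{equation}
We say that $g_j\to g$ in $\cD$ if $P_\tau g_j\to P_\tau g$ locally uniformly for each $\tau>0$. This topology is metrisable. By the Arzel\`a--Ascoli theorem and \eqref{eq:moll} with $\sigma=\sigma_0$, the sets $\{g\in\cD:|\bar g(0)|\le r\}$ are compact.

\begin{definition}
A \emph{limit drift} of $f$ is an element of the closure in $\cD$ of $\{f(z+\cdot)+v:z,v\in\R^d\}$.
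\end{definition}

\paragraph{Flows and Lyapunov exponents.}
For smooth $g$ and a continuous path $w$ with $w_0=0$, let $\ph^g_t(w)$ map $x$ to the value at time $t$ of the solution of $X=x+\int_0^\cdot g(X_s)ds+w$. For general $g\in\cD$, let $\ph^g_t(w)$ be the limit in $C^1_{\rm loc}$ of $\ph_t^{P_{2^{-n}}g}(w)$ when it exists, and the identity otherwise. It is a Borel function of $(g,w)$, and
\begin{equation}\label{eq:conj}
\ph_t^{g(z+\cdot)+v}(w)(x)=\ph^g_t(w+v\,\cdot)(x+z)-z.
\end{equation}
When $w=B$ and $g$ is understood, we write $\ph_t$ and $\ph_{s,t}=\ph_{t-s}\circ\theta_s$. Theorem \ref{thm:flow} shows that the limit then exists almost surely. Hence $\ph_t=\ph_{s,t}\circ\ph_s$ almost surely.

\begin{definition}
Let $g\in\cD$, and let $X_0$ be the second coordinate on $\Omega\times\R^d$. A probability measure $\nu$ on this space is \emph{stationary} if its first marginal is $\PP$, it is invariant under $\Theta(\omega,x)=(\theta_1\omega,\ph_1(x))$, and $W|_{[0,\infty)}$ is independent of $\cF_0\vee\sigma(X_0)$. The \emph{top Lyapunov exponent} is
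\[
\lambda(g)=\inf_{\nu\ \mathrm{stationary}}\ \lim_{n\to\infty}\frac1n\,\EE_\nu\log|\nabla\ph_n(X_0)|.
\]
\end{definition}
Each invariant measure in the sense of \cite{Hairer,DHL} gives a stationary measure, by taking its product with the law of the future noise. Under $\nu$, we add $X_0$ to $\cF_t$ for $t\ge0$, and we write $X_t=\ph_t(X_0)$ and $A_{k,n}=\nabla\ph_{k,n}(X_k)$.

\paragraph{Shifts of the noise.}
For a path $h$ vanishing on $(-\infty,0]$, let $\mathsf Dh$ be its Riemann--Liouville derivative of order $H+1/2$, divided by $\alpha_H\Gamma(H+1/2)$. The value $\mathsf Dh(t)$ depends only on $h|_{[0,t]}$, and adding $\int_0^\cdot\mathsf Dh$ to $W$ adds $h$ to $B$. We use three elementary cases.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $h$ is smooth on $\R$ and eventually constant, then $\mathsf Dh$ is bounded and $O(t^{-H-1/2})$, hence square integrable. So the two-sided paths $B$ and $B+h$ have equivalent laws.
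\item\label{S2} If $h(s)=vs$ for $s\ge0$, then $\mathsf Dh(s)=cvs^{1/2-H}$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, every functional $0\le G\le1$ of the path on $[0,t]$ satisfies
\begin{equation}\label{eq:CM}
\EE\,G(B+v\,\cdot)\le(\EE\,G(B))^{1/2}\exp(C|v|^2t^{2-2H}).
\end{equation}
\item\label{S3} If $H>1/2$, $a>H-1/2$ and $h'$ vanishes outside $[0,\delta]$, then Marchaud's formula gives $\|\mathsf Dh\|_{L^2(\R_+)}\le C(\delta,a)\|h'\|_{C^a([0,\delta])}$.
\end{enumerate}

\section{Regularity of the flow}\label{sec:flow}
Put $\rho=1+H\beta\in(1/2,1)$ and $\alpha=(\beta-\beta')/(2-2\beta')$, and fix $\eta\in(1/2,1+H\beta')$.

\begin{theorem}\label{thm:flow}
Let $g\in\cD$, let $h$ be a continuous deterministic path with $h_0=0$, and let $w=\tB+h$. The limit defining $\ph^g_t=\ph^g_t(w)$ exists almost surely, locally uniformly in $t$. For all $T,r>0$ and $m\ge1$ there is a constant $C$, independent of $g$, $h$, $z\in\R^d$, $t\le T$ and $\sigma\le1$, such that
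\begin{align}
\big\|\,\|\nabla\ph^g_t\|_{C^\alpha(\BB_r(z))}\big\|_{L_m}+\big\|(\nabla\ph^g_t(z))^{-1}\big\|_{L_m}&\le C,\label{eq:flow1}\\
\big\|\,\|\ph^g_t-\ph^{P_\sigma g}_t\|_{C^1(\BB_r(z))}\big\|_{L_m}&\le C\sigma^{\alpha/2},\label{eq:flow2}\\
\big\|\exp\big(\textstyle\sup_{\BB_r(z)}|\ph^g_t-\ph^{\bar g}_t|\big)\big\|_{L_m}&\le C.\label{eq:flow3}
\end{align}
Moreover, $\ph^f_t(B)(x)$ is the solution $X^x_t$ of \eqref{eq:sde} constructed in \cite[Theorem 3.2]{DHL}.
\end{theorem}

Since $\tB$ is independent of $\cF_0$, all estimates of this section apply conditionally on $\cF_0$ when the data are $\cF_0$-measurable. In particular they apply to $w=B+h$. The method is that of \cite{CG,Le,GG}. We give the proof because we need uniformity in $g$, $h$ and $z$, for every $H$.

\subsection{Regularisation properties}
Let $D\ge0$ and $\ell\in(0,1]$. We call $X=\tB+\psi$ \emph{$(D,\ell)$-admissible} if $\psi$ is continuous, adapted and integrable, and
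\[
\EE^s|\psi_t-\EE^s\psi_t|\le D(t-s)^{\rho+H}\qquad(0\le s\le t\le s+\ell).
\]
This property is preserved by convex combinations and by adding deterministic paths.

\begin{lemma}\label{lem:reg}
Let $X$ be $(D,\ell)$-admissible, $\tilde\beta\in\{\beta,\beta'\}$, and $u$ bounded and Lipschitz. For $0\le t-s\le\ell$ and $m\ge1$,
\[
\Big(\EE^s\Big|\int_s^tu(X_r)dr\Big|^m\Big)^{1/m}\le C\sqrt m\,(1+D\ell^\rho)\|u\|_{\tilde\beta}\,(t-s)^{1+H\tilde\beta},
\]
where $C$ depends only on $d,H,\beta,\beta'$.
\end{lemma}
\begin{proof}
Let $s_k=t-2^{-k}(t-s)$ and $Y_k=\tB_t+\EE^{s_k}\psi_t$, so that $Y_k\to X_t$ in $L_1$. Gaussian smoothing gives
\begin{equation}\label{eq:tele}
\begin{split}
|\EE^su(Y_0)|&\le C\|u\|_{\tilde\beta}(t-s)^{H\tilde\beta},\\
|\EE^{s_{k+1}}[u(Y_{k+1})-u(Y_k)]|&\le C\|u\|_{\tilde\beta}(t-s_k)^{H(\tilde\beta-1)}|\EE^{s_{k+1}}\psi_t-\EE^{s_k}\psi_t|.
\end{split}
\end{equation}
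After applying $\EE^s$, the last expression is at most $CD\|u\|_{\tilde\beta}(t-s_k)^{H\tilde\beta+\rho}$. As $H\tilde\beta+\rho>0$, summation gives $|\EE^su(X_t)|\le\Gamma(t-s)^{H\tilde\beta}$, with $\Gamma=C(1+D\ell^\rho)\|u\|_{\tilde\beta}$.

Let $\Sigma_n$ be the sum of $\EE^a\int_a^{a'}u(X_r)dr$ over the $2^n$ dyadic subintervals $[a,a']$ of $[s,t]$. Since $u$ is bounded, $\Sigma_n\to\int_s^tu(X_r)dr$ in $L_2$. The increment $\Sigma_{n+1}-\Sigma_n$ is a sum of $2^n$ martingale differences, each bounded by $C\Gamma(2^{-n}(t-s))^{1+H\tilde\beta}$. By Azuma's inequality, its conditional $L_m$ norm is at most $C\sqrt m\,\Gamma\,2^{-n(1/2+H\tilde\beta)}(t-s)^{1+H\tilde\beta}$. This is summable in $n$.
\end{proof}

\begin{lemma}\label{lem:adm}
There are $D_0,\ell_0$ such that every solution with a smooth drift $g\in\cD$, driven by $\tB+h$, is $(D_0,\ell_0)$-admissible.
\end{lemma}
\begin{proof}
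Let $D$ be the best constant for a given $\ell$. It is finite: $g$ is Lipschitz, so Gr\"onwall's lemma gives $\EE^s|\psi_t-\EE^s\psi_t|\le C(g)(t-s)^{1+H}$. Let $\delta=t-s\le\ell$ and $\sigma=\delta^{2H}$, and write $g=P_\sigma g+u$. The first part has Lipschitz constant at most $K\delta^{H\beta}$, and $\|u\|_\beta\le C\delta^H$ by \eqref{eq:moll}. Lemma \ref{lem:reg} gives
\[
\EE^s|\psi_t-\EE^s\psi_t|\le2K\delta^{H\beta}\int_s^t\EE^s|X_r-\EE^sX_r|\,dr+2\,\EE^s\Big|\int_s^tu(X_r)dr\Big|\le C(1+D\ell^\rho)\delta^{\rho+H}.
\]
Hence $D\le C(1+D\ell^\rho)$, and it suffices to take $\ell$ small.
\end{proof}

From now on, admissible means $(D_0,\ell_0)$-admissible.

\begin{lemma}\label{lem:holder}
Let $X,Y$ be admissible, $u$ bounded and Lipschitz, and $g\in\cD$ smooth. On $[0,T]$,
\begin{align}
\Big\|\Big[\int_0^\cdot u(X_r)dr\Big]_\eta\Big\|_{L_m}&\le C(T)\sqrt m\,\|u\|_{\beta'},\label{eq:occ}\\
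\Big\|\Big[\int_0^\cdot\big(\nabla g(X_r)-\nabla g(Y_r)\big)dr\Big]_\eta\Big\|_{L_m}&\le C(T,m)\sup_{t\le T}\|X_t-Y_t\|_{L_m}^{2\alpha}.\label{eq:occ2}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lem:reg} and Kolmogorov's criterion. For the second, let $\eps=\sup_t\|X_t-Y_t\|_{L_m}$; by \eqref{eq:occ} we may assume $\eps\le1$. Split $\nabla g$ into $P_\tau\nabla g$ and a remainder. By \eqref{eq:occ} and \eqref{eq:moll}, the left side is at most $C\tau^{(\beta-1)/2}\eps+C\tau^{(\beta-\beta')/2}$. Take $\tau=\eps^{2/(1-\beta')}$.
\end{proof}

\subsection{A priori estimates: Proof of Theorem \ref{thm:flow}}
Let $g,g'\in\cD$ be smooth, with $g-g'$ bounded. Put $X=\ph^g(x)$ and $Y=\ph^{g'}(y)$. Then
\[
d(X-Y)=dL\,(X-Y)+(g-g')(Y)\,dt,\qquad L=\int_0^1\!\!\int_0^\cdot\nabla g(aX_r+(1-a)Y_r)\,dr\,da.
\]
By \eqref{eq:occ}, $[L]_\eta$ has Gaussian tails. Since $1/\eta<2$, the variable $\exp(C[L]_\eta^{1/\eta})$ has all moments. Lemma \ref{lem:young} gives
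\begin{equation}\label{eq:stab}
\big\|\sup_{t\le T}|X_t-Y_t|\big\|_{L_m}\le C(|x-y|+\|g-g'\|_{\beta'}).
\end{equation}
The Jacobian $J=\nabla\ph^g(x)$ solves $\dot J=\nabla g(X)J$, and its inverse solves the adjoint equation. For the same reason, their $C^\eta$ norms have bounded moments.

Now take $g'=P_\sigma g$ with $0\le\sigma\le1$, and let $J'=\nabla\ph^{g'}(y)$. We apply Lemma \ref{lem:young} to $J-J'$ and use \eqref{eq:moll} and \eqref{eq:occ}--\eqref{eq:stab}. This gives
\[
\big\|\sup_{t\le T}|J_t-J'_t|\big\|_{L_m}\le C(|x-y|+\sigma^{1/2})^{2\alpha}.
\]
With $\sigma=0$, Kolmogorov's criterion yields \eqref{eq:flow1}. The fields $\ph^g-\ph^{g'}$ and $\nabla\ph^g-\nabla\ph^{g'}$ are $O(\sigma^\alpha)$ in $L_m$. Their increments on $\BB_r(z)$ are $O(\sigma^\alpha\wedge|x-y|^{2\alpha})$, hence $O(\sigma^{\alpha/2}|x-y|^\alpha)$. The same criterion yields \eqref{eq:flow2}, with the supremum over $t\le T$ inside the norm.

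Next, $\bar g$ is $K$-Lipschitz, so Gr\"onwall's lemma gives $|\ph^g_t(x)-\ph^{\bar g}_t(x)|\le C\sup_{s\le T}|\int_0^s(g-\bar g)(X_r)dr|$. This has Gaussian tails by \eqref{eq:occ}. Using an $e^{-a}$-net of $\BB_r(z)$ and \eqref{eq:flow1}, we get for $a\ge1$ and all $m$
\[
\PP\big(\textstyle\sup_{\BB_r(z)}|\ph^g_t-\ph^{\bar g}_t|>a+2\big)\le Ce^{da-ca^2}+C(m)e^{-ma}.
\]
This proves \eqref{eq:flow3}.

For general $g$, the bound \eqref{eq:flow2} shows that the flows of $P_{2^{-n}}g$ converge at a geometric rate in $L_m$, hence almost surely. Admissibility and all the above bounds pass to the limit. Finally, the solution of \cite[Section 3.4]{DHL} is the limit of the classical solutions with drifts $F+P_\sigma b$. By \eqref{eq:stab}, these converge to $\ph^f(x)$.\qed

\subsection{Dissipation and stationary measures}
Let $q=e^{-\kappa/2}$. For a $C^1$ map $\phi$ of $\R^d$, set
\[
\Lambda(\phi)=\sup_x|\nabla\phi(x)|\,e^{|\phi(x)|-|x|},\qquad\xi(\phi)=\sup_x\big\{\log_+|\nabla\phi(x)|+|\phi(x)|-q|x|\big\}\ge0.
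\]
Then $\Lambda(\phi\circ\phi')\le\Lambda(\phi)\Lambda(\phi')$ and $\Lambda\le e^\xi$. The translation by $z$ satisfies $\Lambda\le e^{|z|}$.

\begin{lemma}\label{lem:Lambda}
Let $1\le t\le T$, and let $\|\cdot\|_\infty$ be the supremum norm on $[0,T]$.
\begin{enumerate}[label=(\roman*)]
\item We have $\|\exp\xi(\ph^g_t(\tB+h))\|_{L_m}\le C\exp(C|\bar g(0)|+C\|h\|_\infty)$, with $C=C(T,m)$.
\item Let $g_j\to g$ in $\cD$, and let $h_j$ be $\cF_0$-measurable paths with $\|h_j\|_\infty\to0$ in probability. Then $\ph_t^{g_j}(B+h_j)\to\ph^g_t(B)$ in $C^1_{\rm loc}$, in probability. If also $\sup_j\EE e^{m\|h_j\|_\infty}<\infty$ for all $m$, then the values of $\Lambda$ converge in $L_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity of $\bar g$ gives $|\ph^{\bar g}_t(w)(x)|\le q^2|x|+C(|\bar g(0)|+\|w\|_\infty)$. Therefore
\[
e^{\xi(\ph_t^g)}\le Ce^{C(|\bar g(0)|+\|w\|_\infty)}\sum_{z\in\mathbb Z^d}e^{-(q-q^2)|z|}\sup_{\BB_{\sqrt d}(z)}(1+|\nabla\ph^g_t|)\,e^{|\ph^g_t-\ph^{\bar g}_t|},
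\]
and (i) follows from \eqref{eq:flow1} and \eqref{eq:flow3}.

For fixed $\sigma$, the convergence in $C^1_{\rm loc}$ holds for the drifts $P_\sigma g_j$, by continuous dependence for ordinary differential equations. The uniform bound \eqref{eq:flow2} removes the mollification. The region $|x|>r$ contributes at most $e^{\xi-(1-q)r}$ to $\Lambda$. Together with (i), this proves the last claim.
\end{proof}

Fix $g\in\cD$. Put $\xi_k=\xi(\ph_{k,k+1})$ and $R_k=1+\sum_{j<k}q^{k-1-j}\xi_j$, the sum being over $j\in\mathbb Z$. Both sequences are stationary and have all exponential moments, and
\begin{equation}\label{eq:absorb}
|\ph_k(x)|\le q^k|x|+R_k-1.
\end{equation}
So the Ces\`aro means of the laws of $\Theta^n(\omega,0)$ are tight. Their limit points are invariant by the Krylov--Bogolyubov theorem for continuous random maps \cite[Section 1.5]{Arnold}, and independence from the future noise passes to the limit. Thus stationary measures exist. By \eqref{eq:absorb} and invariance, each of them satisfies $|X_0|\le R_0$ almost surely.

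The next lemma adapts an argument of \cite{DR}.

\begin{lemma}\label{lem:density}
Under a stationary measure, the conditional law of $X_0$ given $B|_{[0,\infty)}$ is almost surely absolutely continuous.
\end{lemma}
\begin{proof}
By invariance, we may consider $X_1$ given $B^+=(B_{1+t}-B_1)_{t\ge0}$. By scaling, for $0\le s<1$ the law of $\tB_1$ given $\cF_s\vee\sigma(B^+)$ is Gaussian with covariance $c(1-s)^{2H}I$. Here $c>0$, because a shift as in \ref{S1} can move $B_1$ while fixing the past and $B^+$.

So \eqref{eq:tele}, with $t=1$ and $s=1-\ell_0$, remains true when the expectations on the left are also conditioned on $B^+$. Summing, we get $|\EE[u(X_1)|B^+]|\le\Gamma\|u\|_\beta$, where $\Gamma$ is integrable and independent of $u$. By separability, almost surely this holds for all continuous compactly supported $u$ at once. If $0\le u\le1$, then $\|P_\tau u\|_\infty\le1\wedge\tau^{-d/2}\int u$, so $\|u\|_\beta\to0$ as $\int u\to0$. Hence the conditional law charges no compact set of Lebesgue measure zero.
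\end{proof}

\section{Lyapunov exponents and decay of moments}\label{sec:main}
\paragraph{Main results.}
We control all pairs of solutions of \eqref{eq:sde} at once through
\[
\Delta_t=\sup_{x,y\in\R^d}\frac{|X^x_t-X^y_t|}{1+|x|+|y|}.
\]
Bounds on $\Delta_t$ therefore also cover random initial conditions.

\begin{theorem}\label{thm:criterion}
Under Assumption \ref{ass}, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that $\sup_{x,y\in\BB_r}\EE|X^x_t-X^y_t|\le C(r)e^{-ct}$ for all $r>0$ and $t\ge1$.
\item There is $c>0$ such that $\EE\Delta_t^m\le C(m)e^{-ct}$ for all $m\ge1$ and $t\ge1$.
\item Either $H\le1/2$ and $\lambda(f)<0$, or $H>1/2$ and $\lambda(g)<0$ for every limit drift $g$ of $f$.
\end{enumerate}
In this case the stationary measure is unique.
\end{theorem}

For localised singularities the criterion is simpler. Suppose that $b$ has compact support and that $\langle\nabla F\e,\e\rangle\le-c$ almost everywhere outside a ball. A limit drift is then either a translate of some $f+v$, or a Lipschitz field whose flow contracts at rate $c$. So for $H>1/2$, condition (c) says that $\lambda(f+v)<0$ for all $v\in\R^d$.

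\begin{theorem}\label{thm:stretched}
Under Assumption \ref{ass}, let $H>1/2$ and $\lambda(f)<0$. Then there is $c>0$ such that
\[
\EE\Delta^m_t\le C(m)\exp(-ct^{2-2H})\qquad(m\ge1,\ t\ge1).
\]
If moreover $\lambda(f+v)>0$ for some $v\in\R^d$, then $\EE\Delta_n\ge\exp(-Cn^{2-2H})$ for all integers $n\ge1$.
\end{theorem}

\begin{theorem}\label{thm:examples}
Let $H\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{ass}, suppose that $d=1$, or more generally that $\partial_jf_i\ge0$ for all $i\ne j$. Then the conditions of Theorem \ref{thm:criterion} hold.
\item Let $d\ge2$ and $F(x)=-x$. There is a smooth $b$, bounded with all its derivatives, such that $\lambda(f)>0$. There is another such $b$ with $\lambda(f)<0<\lambda(f+v)$ for some $v$.
\end{enumerate}
\end{theorem}

Two limitations should be noted. Unlike \eqref{eq:DHL}, our moment bounds do not carry the factor $|x-y|$. Also, one borderline case remains for $H>1/2$: $\lambda(f)<0$ and (c) fails, but no $f+v$ has a positive exponent. There we prove that the decay is not exponential and is at least as fast as $\exp(-ct^{2-2H})$, but we do not identify its order.

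\subsection{Almost sure stability}
In this subsection $g\in\cD$ is fixed.

\begin{lemma}\label{lem:vib}
Let $T\ge1$ be an integer and $y\in\R^d$. There are smooth paths $h_j$, vanishing on $(-\infty,0]$ and constant on $[T,\infty)$, such that $\ph^g_T(B+h_j)\to\ph^{\bar g}_T(B)+y$ locally uniformly, in probability.
\end{lemma}
\begin{proof}
The bound \eqref{eq:flow2} is uniform in $h$. So it suffices to approximate $\ph_T^{\bar g}(B)+y$ by maps $\ph^{g'}_T(B+h)$, where $g'=P_\sigma g$ and $\sigma\in(0,1)$ is fixed.

Let $p$ be a smooth $1$-periodic path vanishing near the integers, and put $\hat g(x)=\int_0^1g'(x+p(s))ds$. The occupation measure of $p$ can be taken arbitrarily close to $\mathcal N(0,(\sigma_0-\sigma)I)$ in the $1$-Wasserstein distance. As $g'$ is Lipschitz, $\hat g$ is then uniformly close to $\bar g$, and so are their flows. It thus suffices to approximate $\ph^{\hat g}_T(B)+y$.

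Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Set
\[
h_j(t)=p(jt)\mathbf 1_{[0,T]}(t)+y\,\chi(j(t-T)).
\]
With $Z=\ph^{\hat g}(B)(x)$, Gr\"onwall's lemma gives
\[
\sup_{t\le T}|\ph^{g'}_t(B+h_j)(x)-h_j(t)-Z_t|\le C(\sigma,T)\sup_{t\le T}\Big|\int_0^t\big(g'(Z_s+h_j(s))-\hat g(Z_s)\big)ds\Big|.
\]
For $x$ in a compact set, the paths $Z$ are bounded and equicontinuous. Freezing $Z$ on intervals of length $1/j$ shows that the right side tends to zero, uniformly in such $x$. Since $h_j(T)=y$, the proof is complete.
\end{proof}

By Kingman's theorem, almost surely
\[
\lim_{n\to\infty}\frac1n\log\Lambda(\ph_n)=\inf_{n\ge1}\frac1n\EE\log\Lambda(\ph_n)=:\lambda_*(g).
\]

\begin{prop}\label{prop:as}
\begin{enumerate}[label=(\roman*)]
\item If $\lambda(g)<0$, then $\lambda_*(g)=\lambda(g)$ and the stationary measure is unique.
\item If for each $x$, almost surely $\limsup_n\frac1n\log|\ph_n(x)-\ph_n(0)|<0$, then $\lambda(g)<0$.
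\end{enumerate}
\end{prop}
\begin{proof}
Under a stationary measure $\nu$, let $\hat\lambda=\lim\frac1n\log|A_{0,n}|$. Lemma \ref{lem:ergodic} applies, by \eqref{eq:flow1}. In this proof $C$ may depend on the sample. For all $\eps,r>0$, \eqref{eq:flow1} and the Borel--Cantelli lemma give
\begin{equation}\label{eq:temp}
\|\nabla\ph_{k,k+1}\|_{C^\alpha(\BB_r(X_k))}\le Ce^{\eps k}.
\end{equation}
Given matrices $E_k$, the product $M_n=(A_{n-1,n}+E_{n-1})\cdots(A_{0,1}+E_0)$ satisfies
\begin{equation}\label{eq:pert}
M_n=A_{0,n}+\sum_{k<n}A_{k+1,n}E_kM_k,\qquad|M_n|\le Ce^{(\hat\lambda+\eps)n}\exp\Big(C\sum_{k<n}e^{\eps k}|E_k|\Big).
\end{equation}
The inequality follows from the identity, Lemma \ref{lem:ergodic}(i) and the discrete Gr\"onwall lemma.

\medskip\noindent\textbf{Proof of (i).}
Since $|\nabla\ph_n(X_0)|\le e^{R_0}\Lambda(\ph_n)$, we have $\lambda(g)\le\lambda_*(g)$. Fix $l\in(\lambda(g),0)$. We show that $\lambda_*(g)\le l$.

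\emph{Step 1: a small ball.} Choose $\nu$ with $\nu(\hat\lambda<l)>0$. On this event, take $\eps>0$ with $\hat\lambda+\eps\le l$ and $2\eps+\alpha l<0$. Let $C_1=Ce^C$, with $C\ge1$ from \eqref{eq:pert}. Suppose that $|\nabla\ph_k|\le C_1e^{lk}$ on $\BB_r(X_0)$ for all $k<n$, where $C_1r\le1$. For $y$ in this ball, \eqref{eq:temp} bounds $E_k=\nabla\ph_{k,k+1}(\ph_k(y))-A_{k,k+1}$ by $Ce^{\eps k}(C_1re^{lk})^\alpha$. If $r$ is small, independently of $n$, then $\sum_{k<n} e^{\eps k}|E_k|\le1$, and \eqref{eq:pert} gives the bound for $k=n$.

By induction and countability, there are deterministic $z,r,K_1$ such that the event
\[
\mathcal E=\big\{|\nabla\ph_n|\le K_1e^{ln}\text{ on }\BB_{2r}(z)\text{ for all }n\big\}
\]
has positive probability.

\emph{Step 2: the absorbing ball.} Choose $r_0$ with $\PP(R_0>r_0)<\PP(\mathcal E)$, and an integer $T\ge1$ with $e^{-\kappa T}r_0<r/2$. The map $\ph^{\bar g}_T$ is $e^{-\kappa T}$-Lipschitz. Hence, for some $y\in\mathbb Q^d$, with positive probability we have
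\[
R_0\le r_0,\qquad\ph^{\bar g}_T(\BB_{r_0})+y\subset\BB_r(z),\qquad\theta_T\omega\in\mathcal E.
\]
By Lemma \ref{lem:vib}, for some $j$ the probability stays positive when the middle condition is replaced by $\ph^g_T(B+h_j)(\BB_{r_0})\subset\BB_{2r}(z)$. The other two conditions only involve increments of $B$ before $0$ or after $T$, which $h_j$ does not change. By \ref{S1}, the probability also stays positive when $h_j$ is removed. So for some deterministic $K_2$, the event
\[
\mathcal E'=\big\{|\nabla\ph_n|\le K_2e^{ln}\text{ on }\BB_{R_0}\text{ for all }n\big\}
\]
has positive probability.

\emph{Step 3: the whole space.} Let $Q_n(x)=\log|\nabla\ph_n(x)|+|\ph_n(x)|-|x|$. By the definition of $\xi_k$ and the ergodic theorem,
\[
Q_n(x)\le\sum_{k=0}^{n-1}\xi_k-(1-q)|x|\le Cn-(1-q)|x|\qquad(n\ge1).
\]
Let $\tau$ be the first $k\ge1$ with $q^k|x|\le1$ and $\theta_k\omega\in\mathcal E'$. The visits to $\mathcal E'$ have positive density, so $\tau\le C\log(2+|x|)$. It follows that $Q_n(x)\le C+ln$ for $1\le n\le\tau$, with $C$ independent of $x$. For $n\ge\tau$ we have $\ph_n(x)\in\BB_{R_n}$ by \eqref{eq:absorb}, and therefore
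\[
Q_n(x)\le Q_\tau(x)+\log K_2+l(n-\tau)+R_n.
\]
Thus $\log\Lambda(\ph_n)\le C+ln+R_n$. Since $R_n=o(n)$, we get $\lambda_*(g)\le l$.

Finally, under any stationary measure, $X_0\in\ph_{-n,0}(\BB_{R_{-n}})$. This set has diameter at most $2R_{-n}e^{R_{-n}}\Lambda(\ph_{-n,0})$, which tends to zero in probability. This gives uniqueness.

\medskip\noindent\textbf{Proof of (ii).}
The closed sets
\[
S_j=\{x:|\ph_n(x)-\ph_n(0)|\le je^{-n/j}\text{ for all }n\ge0\}
\]
depend only on $B|_{[0,\infty)}$. By Fubini's theorem, almost surely their union has full Lebesgue measure. By Lemma \ref{lem:density}, $\nu$-almost surely there is $j$ such that $X_0$ belongs to $S_j$ and is a density point of it. Fix such a sample, and suppose that $\hat\lambda\ge0$.

Let $3\eps<\alpha/j$. For $y\in S_j$ put $\delta_k=\ph_k(y)-X_k$, so that $|\delta_k|\le2je^{-k/j}$. By \eqref{eq:temp}, $\delta_{k+1}=(A_{k,k+1}+E_k)\delta_k$ with $|E_k|\le Ce^{\eps k}|\delta_k|^\alpha$. Then \eqref{eq:pert} gives, uniformly in $y\in S_j$,
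\[
|\delta_k|\le Ce^{(\hat\lambda+\eps)k}|\delta_0|,\qquad A_{0,n}\delta_0=\delta_n-\sum_{k<n}A_{k+1,n}E_k\delta_k.
\]
Take a subsequence of the times in Lemma \ref{lem:ergodic}(ii) along which $A_{0,n}/|A_{0,n}|$ converges, and call the limit $\Pi\ne0$. As $\hat\lambda\ge0$, we have $\delta_n/|A_{0,n}|\to0$. Dividing by $|A_{0,n}|$, we obtain
\[
|\Pi\delta_0|\le C|\delta_0|\sum_{k\ge0}e^{3\eps k}|\delta_k|^\alpha.
\]
By dominated convergence, the sum tends to zero as $y\to X_0$ in $S_j$. So $S_j$ is tangent at $X_0$ to the proper subspace $\ker\Pi$, and has density zero there. This contradiction shows that $\hat\lambda<0$ almost surely.
\end{proof}

\subsection{A large deviation bound}
\begin{prop}\label{prop:LD}
Suppose that either (i) $\lambda(f)<0$ and $a=1\wedge(2-2H)$, or (ii) $\lambda(g)<0$ for every limit drift $g$ of $f$, and $a=1$. Then
\[
\PP\big(\Lambda(\ph^f_t)>e^{-ct}\big)\le C\exp(-ct^a)\qquad(t\ge1).
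\]
\end{prop}
\begin{proof}
For $v\in\R^d$, the strongly monotone field $\bar f+v$ has a unique zero $z(v)$, and $|z(v)-z(v')|\le|v-v'|/\kappa$. Put $f^v=f(z(v)+\cdot)+v$, so that $P_{\sigma_0}f^v(0)=0$. Let $\cK=\{f\}$ in case (i), and let $\cK$ be the closure of $\{f^v:v\in\R^d\}$ in case (ii). The set $\cK$ is compact, and $\lambda_*<0$ on $\cK$ by Proposition \ref{prop:as}.

\emph{Step 1: the block length.} The function $\EE\log\Lambda(\ph^g_n)$ is subadditive in $n$. By Lemma \ref{lem:Lambda}, it is upper semicontinuous in $g$. Cover $\cK$ by finitely many open sets, on each of which it is negative for one value of $n$. Let $N$ be the product of these values. Then $\EE\log\Lambda(\ph^g_N)<0$ on $\cK$.

Hence each $g\in\cK$ satisfies $\EE\Lambda(\ph_N^g)^p<1$ for some $p\in(0,1]$. This condition is open in $g$ and persists when $p$ decreases. By compactness there are $p\in(0,1]$ and $c_0>0$ with $\EE\Lambda(\ph^g_N)^p\le e^{-2c_0}$ on $\cK$.

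\emph{Step 2: the remote past.} For an integer $M\ge2$ and $s\in[0,N]$, let
\[
B^k_s=B_{kN+s}-B_{kN},\qquad\zeta^k_s=\EE^{(k-M)N}B^k_s.
\]
The path $B^k-\zeta^k$ is independent of $\cF_{(k-M)N}$. We have $\EE\|\zeta^0\|_\infty\to0$ as $M\to\infty$, and $\EE e^{m\|\zeta^0\|_\infty}\le\EE e^{m\|B^0\|_\infty}$. We claim that there is $C_0$ such that, for all large $M$, all $g\in\cK$ and all deterministic $h$,
\begin{equation}\label{eq:block}
\EE\,\Lambda\big(\ph^g_N(B^0-\zeta^0+h)\big)^p\le\exp(-c_0+C_0\|h\|_\infty).
\end{equation}
Indeed, by Lemma \ref{lem:Lambda}(ii) and compactness, there is $\eps>0$ such that the left side is at most $e^{-c_0}$ when $\|h\|_\infty\le\eps$ and $M\ge1/\eps$. When $\|h\|_\infty>\eps$, Lemma \ref{lem:Lambda}(i) gives \eqref{eq:block} with a large $C_0$.

\emph{Step 3: multiplying the blocks.} In case (i), put $v_k=z_k=0$ and $g_k=f$. In case (ii), put $v_k=\zeta^k_N/N$, $z_k=z(v_k)$ and $g_k=f^{v_k}$. Let $h^k_s=\zeta^k_s-v_ks$ and $\phi_k=\ph^{g_k}_N(B^k-\zeta^k+h^k)$. By \eqref{eq:conj},
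\[
\ph^f_{kN,(k+1)N}(x)=z_k+\phi_k(x-z_k).
\]
Set $Y_k=p\log\Lambda(\phi_k)+c_0-C_0\|h^k\|_\infty$. Submultiplicativity gives
\begin{equation}\label{eq:sum}
p\log\Lambda(\ph^f_{nN})\le-c_0n+\sum_{k=0}^{n-1}Y_k+C_1(1+|v_0|+S_n),\qquad S_n=\sum_{k=0}^{n-1}\big(\|h^k\|_\infty+|v_{k+1}-v_k|\big),
\end{equation}
where $C_1$ does not depend on $M$. Since $\EE S_n\le4n\EE\|\zeta^0\|_\infty$, we can fix $M$ so that $C_1\EE S_n\le c_0n/8$.

The variable $Y_k$ is $\cF_{(k+1)N}$-measurable, and $\EE^{(k-M)N}e^{Y_k}\le1$ by \eqref{eq:block}. So $\EE\exp\sum Y_k\le1$ when $k$ runs over one residue class modulo $M+1$. H\"older's inequality then gives $\EE\exp(\sum_{k<n}Y_k/(M+1))\le1$. Hence $\PP(\sum_{k<n}Y_k>c_0n/4)\le e^{-cn}$.

\emph{Step 4: concentration.} The variables $h^k_s$ and $v_{k+1}-v_k$ are Wiener integrals. Their kernels are supported in $\{u\le(k-1)N\}$ and bounded by $C(kN-u)^{-\vartheta}$, where $C$ depends on $M,N$. In case (i), $\vartheta=3/2-H$. In case (ii) the linear part has been removed, so $\vartheta=5/2-H$. Thus $S_n$ is Lipschitz in the Cameron--Martin directions of $W$, with a constant $L_n$ satisfying
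\[
L_n^2\le C\int_\R\Big(\sum_{k=0}^{n-1}\mathbf 1_{u\le(k-1)N}(kN-u)^{-\vartheta}\Big)^2du\le\begin{cases}Cn&\text{if }\vartheta>1,\\ Cn^{3-2\vartheta}&\text{if }1/2<\vartheta<1.\end{cases}
\]
The value $\vartheta=1$ occurs only for $H=1/2$, and then $S_n=0$. In all cases $L_n^2\le Cn^{2-a}$. Lemma \ref{lem:gauss}(i) gives $\PP(C_1S_n>c_0n/4)\le e^{-cn^a}$.

As $v_0$ is Gaussian, \eqref{eq:sum} proves the result for $t=nN$. For general $t$, write $t=nN+s$ with $1\le s<N+1$, and apply Lemma \ref{lem:Lambda}(i) to the last piece.
\end{proof}

\subsection{Persistence of instability}
\begin{prop}\label{prop:robust}
Let $H>1/2$, let $g\in\cD$ satisfy $\lambda(g)\ge0$, and let $\eps>0$. Every $g'$ in a neighbourhood of $g$ in $\cD$ satisfies
\[
\limsup_{t\to\infty}\frac1t\log\sup_{|y|\le1}\EE\big(|\ph^{g'}_t(y)-\ph^{g'}_t(0)|\wedge1\big)\ge-9\eps.
\]
\end{prop}
\begin{proof}
Here $\gamma\in(0,1)$, and all $g'\in\cD$ satisfy $|g'(x)-g'(y)|\le C(|x-y|^\gamma+|x-y|)$. We only consider $g'$ with $|\bar g'(0)-\bar g(0)|<1$; these grow at most linearly, uniformly in $g'$. Since $\gamma H>H-1/2$, we can fix $H'<H$ with $\gamma H'>H-1/2$. Until the last lines of the proof, $g'$ is smooth.

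\emph{Step 1: cones.} Let $\nu$ be stationary for $g$. Then $\nu(\hat\lambda\ge0)>0$. On the natural extension of $\nu$, let $\R^d=E\oplus E'$ be the splitting of Lemma \ref{lem:ergodic}(iii). Choose $(E_0,E_0',\lambda_0)$ in the support of the law of $(E,E',\hat\lambda)$ on $\{\hat\lambda\ge0\}$, with $E_0$ and $E'_0$ complementary. Define the cones
\[
V_a=\{u+u':u\in E_0,\ u'\in E_0',\ |u'|\le a|u|\}.
\]
We say that a matrix $A$ has \emph{type $(a,a',j)$} if
\[
AV_a\subset V_{a'}\quad\text{and}\quad e^{(\lambda_0-j\eps)N}\le|A\e|\le e^{(\lambda_0+j\eps)N}\ \text{ for all unit vectors }\e\in V_a.
\]
By Egorov's theorem, there are $r$ and a set $\Omega_0$ of positive measure with the following properties. On $\Omega_0$, we have $|X_0|\le r-1$ and $|\hat\lambda-\lambda_0|\le\eps/2$, the pair $(E,E')$ is as close to $(E_0,E_0')$ as we wish, and the limits in Lemma \ref{lem:ergodic}(iii) are uniform.

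On $\Omega_0$, the $E$-component of a unit vector of $V_3$ is bounded below. Its image under $A_{0,N}$ lies in $E\circ\Theta^N$ and dominates the image of the $E'$-component. So for large $N$, the matrix $A_{0,N}$ has type $(3,\frac12,1)$ on $\Omega_0\cap\Theta^{-N}\Omega_0$. By the mean ergodic theorem, this set has measure at least $\nu(\Omega_0)^2/2=:4p_0$ for infinitely many $N$. We only consider such $N$.

\emph{Step 2: good trajectories.} Let $\delta\in(0,1)$. Let $\chi:\R_+\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[\delta,\infty)$. For a continuous path $Y$ on $[0,N]$, define
\[
T_xY=Y+\chi\,(x-Y_0).
\]
This path starts from $x$ and agrees with $Y$ after time $\delta$. Also $T_xT_{x'}=T_x$. Let $J(Y)$ solve $\dot J=\nabla g'(Y)J$ with $J_0=I$. Let $\cG$ be the closed set of paths such that
\[
|Y_N|\le r\quad\text{and}\quad J_N(T_xY)\text{ has type }(2,1,2)\text{ for all }x\in\BB_r.
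\]
It is invariant under every $T_x$. Let $\cG(r_1)=\{Y\in\cG:\|Y\|_{C^{H'}([0,\delta])}\le r_1\}$.

We claim that $\delta$ and $r_1$ can be fixed, independently of $N$, with the following property. For every large $N$ as in Step 1, there is an open neighbourhood $U_N$ of $g$ such that $X'=\ph^{g'}(X_0)$ satisfies
\begin{equation}\label{eq:good}
\nu(X'\in\cG(r_1))\ge p_0\qquad\text{for all smooth }g'\in U_N.
\end{equation}
We discard three events of probability at most $p_0$ from the set in Step 1.

First, on $\{|X_0|\le r\}$, linear growth gives $\|X'\|_{C^{H'}([0,1])}\le C(1+\|B\|_{C^{H'}([0,1])})$. This determines $r_1$.

Second, the processes $T_xX'$ are admissible, and $|T_xX'-T_yX'|\le|x-y|$. By Lemma \ref{lem:holder} and Kolmogorov's criterion in $x$, the variable $\sup_{x\in\BB_r}[\int_0^\cdot\nabla g'(T_xX')ds]_\eta$, computed on $[0,1]$, has moments bounded independently of $\delta$ and $g'$. By Lemma \ref{lem:young}, $\sup_{x\in\BB_r}|J_\delta(T_xX')-I|$ tends to zero in probability as $\delta\to0$, uniformly in $g'$. Moreover $X'=T_{X_0}X'$ and
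\[
J_N(T_xX')=J_N(X')\,J_\delta(X')^{-1}J_\delta(T_xX').
\]
We fix $\delta$ so that, outside the second event, the product of the last two factors maps $V_2$ into $V_3$ and changes lengths by a factor between $1/2$ and $2$.

Third, for fixed $N$, Lemma \ref{lem:Lambda}(ii) shows that $(X'_N,J_N(X'))\to(X_N,A_{0,N})$ in probability as $g'\to g$. This determines $U_N$ and proves \eqref{eq:good}.

\emph{Step 3: changing the starting point.} Let $\varsigma\in(0,1]$, and let $h$ be a deterministic $H'$-H\"older path. Let $Y$ and $Y^x$ be solutions with drift $g'$ driven by $\varsigma B+h$, where $Y_0$ is $\cF_0$-measurable and $Y^x_0=x\in\BB_r$. We claim that for each $r'$ there are $r''$ and $c_1>0$, independent of $N,h,g',x$, such that
\begin{equation}\label{eq:steer}
\PP(Y^x\in\cG(r''))\ge c_1\PP(Y\in\cG(r'))^2.
\end{equation}
Choose $r''$ with $T_x\cG(r')\subset\cG(r'')$. The path $T_xY$ is the solution from $x$ driven by $\varsigma B+h+\tilde h$, where
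\[
\frac{d\tilde h}{dt}=\dot\chi\,(x-Y_0)+g'(Y)-g'(T_xY).
\]
This derivative is adapted and vanishes after time $\delta$. On $\{Y\in\cG(r')\}$ it is bounded in $C^{\gamma H'}([0,\delta])$. By \ref{S3}, the adapted process $k=\varsigma^{-1}\mathsf D\tilde h$ satisfies $\int_0^N|k|^2<C_2$ on this event, with $C_2$ independent of $N$.

Set $k$ to zero once $\int_0^t|k|^2$ reaches $C_2$, and let $\mathcal Z=\exp(-\int_0^Nk\,dW-\frac12\int_0^N|k|^2)$. By Girsanov's theorem and the Cauchy--Schwarz inequality,
\[
\PP(Y^x\in\cG(r''))\ge\EE[\mathcal Z\,\mathbf 1_{Y\in\cG(r')}]\ge\frac{\PP(Y\in\cG(r'))^2}{\EE\mathcal Z^{-1}}\ge e^{-C_2}\PP(Y\in\cG(r'))^2.
\]

\emph{Step 4: joining the blocks.} Apply \eqref{eq:steer} to \eqref{eq:good}, with $\varsigma=1$ and $h=0$. We obtain $r_2$ and $p_1>0$, independent of $N$, such that $\PP(\ph^{g'}(B)(0)\in\cG(r_2))\ge p_1$.

On $[0,nN]$, represent $B$ as $Z+\varsigma B'$ by Lemma \ref{lem:split}. Let $Z^k$ be the increment path of $Z$ on the $k$th block, and put
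\[
\pi(h)=\PP\big(\ph^{g'}(\varsigma B+h)(0)\in\cG(r_2)\big).
\]
Lemma \ref{lem:gauss}(ii) gives $\EE\log\pi(Z^k)\ge\varsigma^{-2}\log p_1$.

Let $\mathcal E_n$ be the event that all $n$ blocks of the trajectory $\ph^{g'}(0)$ belong to $\cG$. Given $Z$, the noise blocks are independent. By \eqref{eq:steer}, if the $k$th block of the trajectory starts in $\BB_r$, then it belongs to $\cG$ with conditional probability at least $c_1\pi(Z^k)^2$. In that case it ends in $\BB_r$. By Jensen's inequality,
\[
\PP(\mathcal E_n)\ge\EE\prod_{k=0}^{n-1}c_1\pi(Z^k)^2\ge\big(c_1p_1^{2/\varsigma^2}\big)^n.
\]
The base of this power does not depend on $N$. We now fix $N$ so large that $\PP(\mathcal E_n)\ge e^{-\eps t}$, where $t=nN$.

\emph{Step 5: a second solution.} On $\mathcal E_n$, the Jacobian of each block along $\ph^{g'}(0)$ has type $(2,1,2)$. There is $\eps_N>0$ such that every matrix within $\eps_N$ of a matrix of this type has type $(2,2,3)$. By \eqref{eq:flow1} with $m$ large, for large $n$ we have
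\[
\max_{k<n}\|\nabla\ph^{g'}_{kN,(k+1)N}\|_{C^\alpha(\BB_{r+1})}\le e^{\alpha\eps t}
\]
outside an event of probability $e^{-\eps t}/2$. We work on $\mathcal E_n$, outside this event.

Let $y=e^{-(\lambda_0+5\eps)t}\e$ for a fixed unit vector $\e\in E_0$, and put $\delta_k=\ph^{g'}_{kN}(y)-\ph^{g'}_{kN}(0)$. If $|\delta_k|\le e^{-2\eps t}$, then $\delta_{k+1}=A\delta_k$ for a matrix $A$ within $e^{-\alpha\eps t}\le\eps_N$ of the Jacobian of the block. Since $\lambda_0\ge0$, induction gives for all $k\le n$
\[
\delta_k\in V_2,\qquad e^{(\lambda_0-3\eps)kN}|y|\le|\delta_k|\le e^{(\lambda_0+3\eps)kN}|y|\le e^{-2\eps t}.
\]
In particular $|\delta_n|\ge e^{-8\eps t}$. So $\EE(|\delta_n|\wedge1)\ge e^{-9\eps t}/2$ for all $n\ge n_0$, where $n_0$ and $y$ do not depend on the smooth drift $g'\in U_N$. For general $g'\in U_N$, apply this to $P_\sigma g'$ and let $\sigma\to0$, using \eqref{eq:flow2}.
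\end{proof}

\subsection{Decay of moments: Proof of Theorems \ref{thm:criterion} and \ref{thm:stretched}}
\paragraph{Upper bounds.}
Let $t\ge1$. By \eqref{eq:absorb} and Lemma \ref{lem:Lambda}(i), applied to a last step of length in $[1,2)$, we have $|\ph_t(x)|\le q^{\lfloor t\rfloor}|x|+R'_t$ with $\sup_t\|R'_t\|_{L_m}<\infty$. In particular $\Delta_t\le1+2R'_t$.

Let $n=\lfloor t/2\rfloor$. If $|x|,|y|\le q^{-n}$, then $\ph_n(x)$ and $\ph_n(y)$ lie in $\BB_{R_n}$. Otherwise $1+|x|+|y|\ge q^{-n}$. Hence
\[
\Delta_t\le2R_ne^{R_n}\Lambda(\ph_{n,t})+q^n(1+2R'_t).
\]
We use this bound on $\{\Lambda(\ph_{n,t})\le e^{-c(t-n)}\}$. On the complement we use $\Delta_t\le1+2R'_t$ and the Cauchy--Schwarz inequality. In both cases of Proposition \ref{prop:LD}, we obtain $\EE\Delta_t^m\le C(m)\exp(-ct^a)$. This proves (c)$\Rightarrow$(b) and the upper bound in Theorem \ref{thm:stretched}. The implication (b)$\Rightarrow$(a) is immediate, and uniqueness follows from Proposition \ref{prop:as}(i).

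\paragraph{Necessity.}
Assume (a). The Borel--Cantelli lemma and Proposition \ref{prop:as}(ii) give $\lambda(f)<0$. This settles the case $H\le1/2$.

Let $H>1/2$ and $g'=f(z+\cdot)+v$. By \eqref{eq:conj} and \eqref{eq:CM},
\[
\sup_{|y|\le1}\EE\big(|\ph^{g'}_t(y)-\ph^{g'}_t(0)|\wedge1\big)\le C(z)\exp\big(-ct/2+C|v|^2t^{2-2H}\big).
\]
Since $2-2H<1$, the $\limsup$ in Proposition \ref{prop:robust} is at most $-c/2$ for all these $g'$. Every neighbourhood of a limit drift $g$ contains one of them. Taking $9\eps<c/2$ in that proposition shows that $\lambda(g)\ge0$ is impossible. This proves (c).

\paragraph{The lower bound in Theorem \ref{thm:stretched}.}
Let $\lambda(f+v)>0$, and let $\Delta'_n$ and $R_k$ refer to the drift $f+v$. On the natural extension of a stationary measure, apply Lemma \ref{lem:ergodic}(iv) to the maps $u\mapsto\ph_1(X_0+u)-X_1$. With positive probability there is a second backward orbit $(y_{-k})$, with $y_0\ne X_0$ and $|y_{-k}-X_{-k}|\le1$. On this event,
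\[
\inf_{n\ge1}\,(2+2R_{-n})\,\Delta'_n\circ\theta_{-n}\ge|y_0-X_0|>0.
\]
The law of $R_{-n}$ does not depend on $n$, so $\inf_n\EE(\Delta'_n\wedge1)>0$. By \eqref{eq:CM}, we have $\EE(\Delta'_n\wedge1)\le(\EE\Delta_n)^{1/2}\exp(C|v|^2n^{2-2H})$, and the lower bound follows.\qed

\subsection{Examples: Proof of Theorem \ref{thm:examples}}
\paragraph{Proof of (i).}
The sign condition passes to limit drifts. So it suffices to prove that $\lambda(g)<0$ for every $g\in\cD$ satisfying it. Fix a stationary measure. Let $X'$ be the solution from $X_0$ with drift $P_\sigma g$, and let $J'_{s,t}$ be its Jacobian between times $s$ and $t$. The off-diagonal entries of $\nabla P_\sigma g$ are nonnegative, so all entries of $J'_{s,t}$ are nonnegative.

Let $\mathbf 1=(1,\dots,1)$ and $h(s)=s\mathbf 1$. The derivative of $X'_n$ in the direction $h$ of the noise is $\int_0^nJ'_{s,n}\mathbf 1\,ds$. Gaussian integration by parts and \ref{S2} give
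\[
\int_0^n\EE|J'_{s,n}|\,ds\le\EE\int_0^n\langle\mathbf 1,J'_{s,n}\mathbf 1\rangle\,ds=\EE\Big[\langle\mathbf 1,X'_n\rangle\int_0^n\mathsf Dh\,dW\Big]\le Cn^{1-H}\|X'_n\|_{L_2}.
\]
So some $s\in[0,n)$ satisfies $\EE|J'_{s,n}|\le Cn^{-H}\|X'_n\|_{L_2}$. Let $k=\lfloor s\rfloor$. Since $J'_{k,n}=J'_{s,n}J'_{k,s}$, the Cauchy--Schwarz inequality and \eqref{eq:flow1} give $(\EE|J'_{k,n}|^{1/2})^2\le Cn^{-H}\|X_n'\|_{L_2}$. Letting $\sigma\to0$ and using $|X_n|\le R_n$, we get
\[
\min_{0\le k<n}\EE|A_{k,n}|^{1/2}\le Cn^{-H/2}.
\]
For large $n$ this is less than $1$. By stationarity and Jensen's inequality, $\EE\log|A_{0,j}|<0$ for some $j\ge1$. Subadditivity gives $\lambda(g)<0$.

\paragraph{Proof of (ii).}
It suffices to treat $d=2$, since further coordinates with $b=0$ only add the exponent $-1$. The construction imitates an incompressible isotropic flow, for which the top exponent is known to be positive \cite{BH}.

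For $j=1,2,3$, let $\kk_j$ be the unit vector at angle $j\pi/3$, and let $b_0(x)=\sum_j\kk_j^\perp\sin(\kk_j\cdot x)$. Let $b_1=\chi(\cdot/L)b_0$, where $L\ge1$ and $\chi$ is a smooth compactly supported function equal to $1$ on $\BB_1$. For small $\eps>0$, consider
\begin{equation}\label{eq:ex}
dX_t=-\mu X_t\,dt+\eps b_1(X_t)\,dt+dB_t,\qquad\mu=\eps^{3/(1-H)},
\end{equation}
with any $\cF_0$-measurable initial condition in $L_2$. By variation of constants, for all large $t$ we have $\mu\|X_t\|_{L_2}\le C\eps+C\mu^{1-H}\le C\eps$, uniformly in $L$. Choose $L=L(\eps)$ so that $\PP(|X_t|>L)\le\eps^6$ for such $t$. Then replacing $b_1(X_t)$ and $\nabla b_1(X_t)$ by $b_0(X_t)$ and $\nabla b_0(X_t)$ costs $O(\eps^3)$ in $L_2$.

Fix a unit vector $\e$, and let $\vartheta_t$ be the angle of $\nabla\ph_t(X_0)\e$. Put
\[
p_j(\vartheta)=\cos^2(\vartheta-j\pi/3),\qquad q_j(\vartheta)=\tfrac12\sin2(\vartheta-j\pi/3).
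\]
A direct computation gives $\sum_jq_j'p_j\equiv3/4$, and
\begin{equation}\label{eq:polar}
\begin{split}
\dot\vartheta_t&=\eps\sum_jp_j(\vartheta_t)\cos(\kk_j\cdot X_t)+O(\eps^4),\\
\frac d{dt}\EE\log|\nabla\ph_t(X_0)\e|&=\eps\sum_j\EE\big[q_j(\vartheta_t)\cos(\kk_j\cdot X_t)\big]+O(\eps^3).
\end{split}
\end{equation}

Let $T=\eps^{-1/4}$. To estimate the last sum at a large time $t$, we move the time origin to $t-T$. Set $Y_s=X_0-\mu sX_0+B_s$. On $[0,T]$ we have $X_s-X_0=O(T)$ in $L_2$. Hence $X_s-Y_s$ and $\vartheta_s-\vartheta_0$ are $O(\eps T)$ in $L_2$. Inserting this in \eqref{eq:ex} and \eqref{eq:polar}, we get
\begin{align*}
X_T&=Y_T+\eps\sum_l\kk_l^\perp\int_0^T\sin(\kk_l\cdot Y_s)ds+O(\eps^2T^2),\\
\vartheta_T&=\vartheta_0+\eps\sum_lp_l(\vartheta_0)\int_0^T\cos(\kk_l\cdot Y_s)ds+O(\eps^2T^2).
\end{align*}
By Taylor's formula, $\sum_j\EE[q_j(\vartheta_T)\cos(\kk_j\cdot X_T)]$ equals, up to an error $O(\eps^{3/2})$,
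\begin{equation}\label{eq:taylor}
\begin{split}
\sum_j\EE\big[q_j(\vartheta_0)\cos(\kk_j\cdot Y_T)\big]+\eps\sum_{j,l}\int_0^T\EE\Big[&(q_j'p_l)(\vartheta_0)\cos(\kk_j\cdot Y_T)\cos(\kk_l\cdot Y_s)\\
&-q_j(\vartheta_0)(\kk_j\cdot\kk_l^\perp)\sin(\kk_j\cdot Y_T)\sin(\kk_l\cdot Y_s)\Big]ds.
\end{split}
\end{equation}

Given $\cF_0$, the angle $\vartheta_0$ is fixed and $Y$ is Gaussian. So the first sum is $O(e^{-cT^{2H}})$. Expand the products in terms of the phases $\kk_j\cdot Y_T\pm\kk_l\cdot Y_s$. If $\kk_j\pm\kk_l\ne0$, the conditional standard deviation of the phase is at least
\[
\max\big(c(T-s)^H,\ cT^H-(T-s)^H\big)\ge c'T^H.
\]
The first bound comes from conditioning on $\cF_s$, and the second from the triangle inequality. All such terms are $O(Te^{-cT^{2H}})$.

Only the differences of phases with $j=l$ remain. Since $\kk_j\cdot\kk_j^\perp=0$, they contribute
\[
\frac\eps2\sum_j\int_0^T\EE\big[(q_j'p_j)(\vartheta_0)\,\EE^0\cos\big(\kk_j\cdot(Y_T-Y_{T-s})\big)\big]ds.
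\]
For fixed $s$ and $\eps\to0$, the conditional mean of $Y_T-Y_{T-s}$ tends to $0$ in $L_2$, and its conditional covariance tends to $s^{2H}I$. So the inner expectation tends to $e^{-s^{2H}/2}$ in $L_1$. It is also bounded by $e^{-c_Hs^{2H}/2}$. Dominated convergence and \eqref{eq:polar}--\eqref{eq:taylor} give
\[
\frac d{dt}\EE\log|\nabla\ph_t(X_0)\e|=\frac38\,\eps^2\int_0^\infty e^{-s^{2H}/2}ds+o(\eps^2)
\]
for all large $t$. The error is uniform in $t$ and in the initial condition. Fix $\eps$ so that the right side is bounded below by a positive constant. By self-similarity, $\mu^HX_{t/\mu}$ solves \eqref{eq:sde} with $F(x)=-x$ and the compactly supported field $b=\eps\mu^{H-1}b_1(\mu^{-H}\cdot)$. Hence $\lambda(F+b)>0$.

Finally, let $f_z=F+b(\cdot-z)$. Then $f_z+z$ is a translate of $F+b$, so $\lambda(f_z+z)>0$. A solution with drift $f_z$ stays within $\|b\|_\infty+e^{-t}|X_0|$ of the fractional Ornstein--Uhlenbeck process started from $0$, which has bounded variance. Therefore
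\[
\lambda(f_z)\le-1+\|\nabla b\|_\infty\limsup_{t\to\infty}\PP(X_t\in z+\operatorname{supp}b)<0
\]
when $|z|$ is large.\qed

\appendix
\section{Auxiliary results}\label{app}
The first estimate is standard; see for instance \cite{GG}. It follows by iterating Young's inequality over intervals of length $c(1+[L]_\eta)^{-1/\eta}$.

\begin{lemma}\label{lem:young}
Let $\eta>1/2$. Let $L,Z,Y$ be $\eta$-H\"older on $[0,T]$, with $dY=dL\,Y+dZ$. Then
\[
\|Y\|_{C^\eta}\le C\exp(C[L]_\eta^{1/\eta})(|Y_0|+[Z]_\eta),\qquad C=C(\eta,T).
\]
\end{lemma}

\begin{lemma}\label{lem:ergodic}
Let $\Theta$ preserve a probability measure. Let $A$ be an invertible random matrix with $\log_+|A^{\pm1}|$ integrable. Put $A_{k,n}=(A\circ\Theta^{n-1})\cdots(A\circ\Theta^k)$ and $\hat\lambda=\lim\frac1n\log|A_{0,n}|$. The following hold almost surely, for each $\eps>0$, with a finite random $C$.
\begin{enumerate}[label=(\roman*)]
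\item $|A_{k,n}|\le Ce^{\eps k+(\hat\lambda+\eps)(n-k)}$ for all $0\le k\le n$.
\item There are infinitely many $n$ such that $|A_{k,n}|\le Ce^{-(\hat\lambda-\eps)k}|A_{0,n}|$ for all $0\le k\le n$.
\item If $\Theta$ is invertible, there is a measurable invariant splitting $\R^d=E\oplus E'$ with $E\ne\{0\}$ such that, uniformly over unit vectors $\e\in E$ and $\e'\in E'$, we have $\frac1n\log|A_{0,n}\e|\to\hat\lambda$ and $|A_{0,n}\e'|/|A_{0,n}\e|\to0$.
\item Let $\Theta$ be invertible and $A=\nabla G(0)$, where $G:\BB_1\to\R^d$ is a random map with $G(0)=0$ and $\log_+\|G\|_{C^{1+\alpha}}$ integrable. On $\{\hat\lambda>0\}$ there are $u_{-k}\in\BB_1$, $k\ge0$, with $u_0\ne0$ and $(G\circ\Theta^{-k})(u_{-k})=u_{-k+1}$ for $k\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $S=\log\sup_{n\ge0}|A_{0,n}|e^{-(\hat\lambda+\eps)n}$. Then $S-S\circ\Theta\le\log_+|A|+|\hat\lambda|+\eps$, which is integrable. By Birkhoff's theorem, $S\circ\Theta^k/k$ has an almost sure limit. It tends to zero in probability, so the limit is zero. This gives (i).

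Part (ii) is the lemma of Karlsson and Margulis \cite[Proposition 4.2]{KM}, applied on each ergodic component. Their inequality holds for $k$ above a random threshold, and smaller $k$ are absorbed in $C$. Part (iii) is Oseledets' theorem \cite[Chapter 3]{Arnold}, with $E$ the top Oseledets space. Part (iv) is contained in the local unstable manifold theorem of Ruelle \cite[Section 6]{Ruelle}.
\end{proof}

We recall Gaussian concentration \cite[Chapter 4]{Bog} and a limiting case of Borell's reverse hypercontractivity \cite{Borell}.

\begin{lemma}\label{lem:gauss}
Let $G,G'$ be independent copies of a centred Gaussian process.
\begin{enumerate}[label=(\roman*)]
\item If a measurable functional $S$ is $L$-Lipschitz in the Cameron--Martin directions, then $\PP(S(G)>\EE S(G)+a)\le e^{-a^2/(2L^2)}$ for all $a>0$.
\item For $\varsigma\in(0,1)$ and a measurable set $\mathcal A$, we have $\EE\log\PP(\sqrt{1-\varsigma^2}\,G+\varsigma G'\in\mathcal A\,|\,G)\ge\varsigma^{-2}\log\PP(G\in\mathcal A)$.
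\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:split}
Let $H>1/2$. There is $\varsigma=\varsigma(H)\in(0,1)$ with the following property. For all $n,N$, the process $B|_{[0,nN]}$ has the law of $Z+\varsigma B'$, where $Z$ and $B'$ are independent continuous Gaussian processes. The increment paths of $B'$ on the blocks $I_k=[kN,(k+1)N]$ are independent fBms. On each block, the increment path of $Z$ is $\sqrt{1-\varsigma^2}$ times an fBm.
\end{lemma}
\begin{proof}
It suffices to show that the covariance of $B$ dominates that of $\varsigma B'$, and to let $Z$ have the difference as its covariance. Put $s=H-1/2\in(0,1/2)$. For a step function $\phi$, we have $\operatorname{Var}\int\phi\,dB=c\|\phi\|^2_{\dot H^{-s}}$. So we need
\begin{equation}\label{eq:dom}
\sum_k\|\phi_k\|_{\dot H^{-s}}^2\le C(s)\|\phi\|^2_{\dot H^{-s}},\qquad\phi_k=\phi\mathbf 1_{I_k}.
\end{equation}
The squared $\dot H^s$ norm is a multiple of $\iint|u(t)-u(t')|^2|t-t'|^{-1-2s}dt\,dt'$. For an interval $I$, this formula and Hardy's inequality, which holds since $s<1/2$, give
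\[
\|u\mathbf 1_I\|_{\dot H^s}^2\le\|u\|^2_{\dot H^s}+C\int_I|u(t)|^2\operatorname{dist}(t,\partial I)^{-2s}dt\le C(s)\|u\|^2_{\dot H^s}.
\]
By duality, there are therefore $u_k$ supported in $I_k$ with $\int\phi_ku_k=\|\phi_k\|^2_{\dot H^{-s}}$ and $\|u_k\|_{\dot H^s}\le C\|\phi_k\|_{\dot H^{-s}}$. For almost every $(t,t')$, at most two of the differences $u_k(t)-u_k(t')$ are nonzero. So $\|\sum_ku_k\|^2_{\dot H^s}\le2\sum_k\|u_k\|^2_{\dot H^s}$. Hence
\[
\sum_k\|\phi_k\|^2_{\dot H^{-s}}=\int\phi\sum_ku_k\le C\|\phi\|_{\dot H^{-s}}\Big(\sum_k\|\phi_k\|^2_{\dot H^{-s}}\Big)^{1/2},
\]
which is \eqref{eq:dom}.
\end{proof}

\end{document}
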